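\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\cS{\mathcal{S}}
\def\e{\mathrm{e}}
\def\dd{\,\mathrm{d}}
\def\bE{\boldsymbol{E}}
\def\bF{\boldsymbol{F}}
\def\bG{\boldsymbol{G}}
\def\bK{\boldsymbol{K}}
\def\bU{\boldsymbol{U}}
\def\be{\boldsymbol{e}}
\def\bbf{\boldsymbol{f}}
\def\bg{\boldsymbol{g}}
\def\bu{\boldsymbol{u}}
\def\bv{\boldsymbol{v}}
\def\bw{\boldsymbol{w}}
\def\bx{\boldsymbol{x}}
\def\by{\boldsymbol{y}}
\def\bX{\boldsymbol{X}}
\def\bdelta{\boldsymbol{\delta}}
\def\btau{\boldsymbol{\tau}}
\def\bTheta{\boldsymbol{\Theta}}
\def\div{\operatorname{div}}
\newcommand{\proof}{\noindent{\bf Proof~~}}
\newcommand{\cqfd}{\hfill$\square$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]

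\begin{document}

\begin{center}
{\Large\bf A sharp growth condition for global existence\\[0.1cm] in planar viscoelastic models\\[0.2cm] with an integral constitutive law}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how fast the strain measure $\cS$ of a two-dimensional integral viscoelastic model may grow without loss of global regularity. Suppose that $\cS(\bG)$ is at most of order $\phi(\ln|\bG|)$, and that its tangent modulus is at most of order $\ln|\bG|\,\phi(\ln|\bG|)$. If $\int^\infty \mathrm dz/(z\phi(z))$ diverges, strong solutions are global for data of any size, on the torus and in smooth bounded domains with no-slip walls. If the integral converges, we construct a frame-indifferent law in this class and periodic data for which the solution blows up. The critical growth is thus $\ln\ln|\bG|$. We also show that a bounded strain measure can produce blow-up when its derivative is not controlled.
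\end{abstract}

\section{Introduction}

\subsection{Presentation of the results}

This article concerns large solutions of the two-dimensional Navier--Stokes equations for a fluid with memory. The extra-stress is obtained from the deformations $\bG(s,t,\bx)$ undergone between the times $t-s$ and $t$:
\begin{equation}\label{law}
\btau(t,\bx)=\int_0^{\infty} m(s)\,\cS(\bG(s,t,\bx))\dd s .
\end{equation}
Chupin~\cite{C14} proved that periodic strong solutions are global when
\begin{equation}\label{chupin}
|\cS(\bG)|\le C \qquad\text{and}\qquad |\bG|\,|\cS'(\bG)|\le C .
\end{equation}
We ask how far these bounds can be relaxed. A special case of our answer is the following. Consider, for $\beta\ge0$, the laws such that, for large $|\bG|$ and every tensor $\bK$,
\[
|\cS(\bG)|\le C(\ln\ln|\bG|)^\beta,\qquad
|\cS'(\bG)[\bG\cdot\bK]|\le C\ln|\bG|\,(\ln\ln|\bG|)^\beta\,|\bK| .
\]
\emph{All periodic strong solutions of all these models are global if and only if $\beta\le1$.}

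The existence part also holds in bounded domains with the no-slip condition, and for the whole range of Lebesgue exponents of the local theory. The second condition in~\eqref{chupin} is weakened, but we show that it cannot be removed.

\subsection{Earlier results on integral constitutive laws}

The classical results are local in time or require small data, see~\cite{RHN}. Local well-posedness for a general strain measure of class $\mathcal C^1$ is proved in~\cite{C11}. To our knowledge, the theorem of~\cite{C14} is the most general published regularity result for~\eqref{law} with large data. Its method was later applied to the Doi--Edwards model~\cite{C17} and to differential models~\cite{C18}, again with a bounded stress and in a periodic domain. The removal of periodicity is left open in~\cite{C18}.

\subsection{Related results and methods}

\paragraph{Other viscoelastic models}
Global weak solutions are known for the corotational Oldroyd model~\cite{LM} and for FENE dumbbells~\cite{M}. In the plane, global regularity is known for Smoluchowski models, whose stress is bounded~\cite{CoM,CS}, and for the Oldroyd-B model with stress diffusion~\cite{CK}.

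\paragraph{Logarithmic estimates}
Our existence proof follows the general scheme of~\cite{CS,C14}, in which a logarithmic bound of Beale--Kato--Majda type~\cite{BKM,ChM} is combined with a transport estimate. Divergent integrals of Osgood type play a similar role for the Euler equations~\cite{Y}. To handle walls, we compare the velocity with the solution of a steady Stokes problem. This is the idea of Hoff's effective viscous flux~\cite{Hoff}, which Hu and Lin~\cite{HL} used in viscoelasticity.

\paragraph{Hyperbolic stagnation points}
Our singular flow has a stagnation point at which the strains produced by all dyadic scales add up, as in the examples of Bahouri and Chemin~\cite{BC} and of Kiselev and \v Sver\'ak~\cite{KS}. The main work is to make an integral law produce the stress that this flow requires.

\subsection{Outline of the paper}

Sections~\ref{s:model} and~\ref{s:frame} contain the equations and the assumptions, and Section~\ref{s:main} contains the three theorems. Global existence is proved in Sections~\ref{s:vel}--\ref{s:concl}. The singular flow is built in Section~\ref{s:flow}, and the laws that sustain it in Section~\ref{s:law}.

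\section{Governing equations}\label{s:model}

The domain $\Omega$ is either the torus $\T^2=(\R/2\pi\mathbb Z)^2$ or a bounded connected open subset of $\R^2$ with smooth boundary. We choose the unit of time so that the solvent viscosity equals $1$. The system is
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\partial_t\bu+\bu\cdot\nabla\bu+\nabla p-\Delta\bu=\div\btau,\qquad \div\bu=0,\\
&\btau=\int_0^\infty m(s)\,\cS(\bG)\dd s,\\
&\partial_s\bG+\partial_t\bG+\bu\cdot\nabla\bG=\bG\cdot\nabla\bu,\\
&\bu|_{t=0}=\bu_0,\qquad \bu|_{\partial\Omega}=0,\qquad \bG|_{t=0}=\bG_0,\qquad \bG|_{s=0}=\bdelta,
\end{aligned}
\right.
\end{equation}
where $\bdelta$ is the identity tensor. The equation for $\bG$ is solved along the flow $\bX(t,\by)$ of $\bu$, which preserves the Lebesgue measure:
\begin{equation}\label{char}
\bG(s,t,\bX(t,\by))=\bF(t-s,t,\by),\qquad \partial_t\bF(\sigma,t,\by)=\bF(\sigma,t,\by)\cdot\nabla\bu(t,\bX(t,\by)).
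\end{equation}
Here $\bF(\sigma,\sigma,\by)=\bdelta$ for $\sigma\ge0$, and $\bF(\sigma,t,\by)=\bG_0(-\sigma,\by)\cdot\bF(0,t,\by)$ for $\sigma<0$. The determinant of $\bF$ does not depend on $t$, and $\bF(0,t,\cdot)=\nabla_{\by}\bX(t,\cdot)$.

\section{Mathematical framework and assumptions}\label{s:frame}

\subsection{Tensorial notation}

We set $(\nabla\bu)_{kl}=\partial_ku_l$ and $(\div\btau)_l=\sum_k\partial_k\tau_{kl}$. The matrix product is $\bG\cdot\bK$, the scalar product is $\bG:\bK$, and $|\cdot|$ is the Frobenius norm. The derivative of $\cS$ at $\bG$ in the direction $\bK$ is $\cS'(\bG)[\bK]$. We write
\[
\langle\bG\rangle=\ln(\e+|\bG|).
\]
A strain measure is \emph{frame-indifferent} if $\cS(\bG\cdot\boldsymbol R)=\boldsymbol R^T\cdot\cS(\bG)\cdot\boldsymbol R$ for every rotation $\boldsymbol R$.

\subsection{Functional spaces}

The norms of $L^q(\Omega)$ and $W^{k,q}(\Omega)$ are $\|\cdot\|_q$ and $\|\cdot\|_{k,q}$. On the torus, a Galilean change of frame allows us to work with velocities of zero mean. Let $\mathfrak P$ be the Helmholtz projector and $A=-\mathfrak P\Delta$ the Stokes operator, whose domain in $L^q$ is $D(A_q)$. As in~\cite{C14}, $D^r_q$ is the space of the $\bv\in\mathfrak PL^q$ for which
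\[
\|\bv\|_{D^r_q}=\|\bv\|_q+\Big(\int_0^\infty\|A\e^{-tA}\bv\|_q^r\dd t\Big)^{1/r}<\infty .
\]
For a bounded interval $I$ we set $\E(I)=L^r(I;D(A_q))\cap W^{1,r}(I;L^q)\cap\mathcal C(\overline I;D^r_q)$, with the sum of the three norms. A \emph{strong solution} on $[0,T]$ is a solution of~\eqref{sys} with $\bu\in\E(0,T)$ and $\bG$ given by~\eqref{char}.

We use four classical facts, in which $1<q,r<\infty$.
\begin{itemize}
\item[(S1)] The solution $(\bv,\pi)$ of $-\Delta\bv+\nabla\pi=\div\bK$, $\div\bv=0$, $\bv|_{\partial\Omega}=0$, $\int\pi=0$ satisfies $\|\nabla\bv\|_q+\|\pi\|_q\le C\|\bK\|_q$. Moreover $\|A^{-1}\mathfrak P\bbf\|_{2,q}\le C\|\bbf\|_q$. See~\cite[Section IV.6]{Galdi}.
\item[(S2)] Let $\bx_0\in\Omega$ and $R\le R_\Omega$. If $(\bv,\pi)$ solves the homogeneous Stokes system in $\Omega\cap B(\bx_0,R)$ and $\bv$ vanishes on $\partial\Omega$, then $|\nabla\bv(\bx_0)|\le CR^{-1}(\|\nabla\bv\|_2+\|\pi\|_2)$. This is the rescaled form of the local estimates in~\cite[Sections IV.4--IV.5]{Galdi}.
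\item[(S3)] For $q\le \tilde q\le\infty$, $k\in\{0,1\}$ and $t>0$,
\begin{align*}
\|\nabla^k\e^{-tA}\mathfrak P\bbf\|_{\tilde q}&\le Ct^{-\frac k2-\frac1q+\frac1{\tilde q}}\|\bbf\|_q,\\
\|\nabla^k\e^{-tA}\mathfrak P\div\bK\|_{\tilde q}&\le Ct^{-\frac{k+1}2-\frac1q+\frac1{\tilde q}}\|\bK\|_q .
\end{align*}
These bounds follow from the analyticity of the semigroup~\cite{Giga} by interpolation and duality.
\item[(S4)] If $\partial_t\bu+A\bu=\mathfrak P\bbf$ on $I=(t',t'')$, then $\|\bu\|_{\E(I)}\le C(\|\bu(t')\|_{D^r_q}+\|\bbf\|_{L^r(I;L^q)})$, with $C$ independent of $I$. See~\cite{GS}.
\end{itemize}
For $q>2$ we also use the Gagliardo--Nirenberg inequalities
\begin{equation}\label{GN}
\|g\|_\infty\le C\|g\|_q^{1-\frac2q}\|g\|_{1,q}^{\frac2q},\qquad
\|\nabla g\|_\infty\le C\|g\|_q^{\frac12-\frac1q}\|g\|_{2,q}^{\frac12+\frac1q}.
\end{equation}

\subsection{Assumptions}

A \emph{growth function} is a nondecreasing function $\phi:\R\to[1,\infty)$, equal to $1$ on $(-\infty,1]$, such that $\phi(z)/\sqrt z$ is nonincreasing for $z\ge1$. In particular $\phi(z)\le\sqrt z$ for $z\ge1$, and $\phi(2z)\le2\phi(z)$. We assume:
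\begin{itemize}
\item[(H1)] $m$ is positive and nonincreasing on $(0,\infty)$, and $\int_0^\infty m=1$;
\item[(H2)] $\cS$ is of class $\mathcal C^1$ and there is a constant $\cS_\infty$ such that, for all $\bG$ and $\bK$,
\[
|\cS(\bG)|\le\cS_\infty\,\phi(\langle\bG\rangle),\qquad
|\cS'(\bG)[\bG\cdot\bK]|\le\cS_\infty\,\langle\bG\rangle\,\phi(\langle\bG\rangle)\,|\bK| .
\]
\end{itemize}

\paragraph{Notes on the assumptions}
\begin{itemize}
\item[$\checkmark$] The memory may be singular at $s=0$.
\item[$\checkmark$] By~\eqref{char}, $\cS'(\bG)[\bG\cdot\bK]$ is the rate of change of $\cS(\bG)$ under the velocity gradient $\bK$. We call it the tangent modulus. It is bounded by $|\bG||\cS'(\bG)||\bK|$, so~\eqref{chupin} implies (H2) with $\phi=1$. The PSM and Wagner models are therefore included.
\item[$\checkmark$] The class described in the introduction corresponds to $\phi(z)=(1+\frac{\ln z}{2\beta})^\beta$ for $z\ge1$. An unbounded example with $\beta=1$ is $\cS(\bG)=\frac{\ln\ln(16+|\bG|^2)}{1+|\bG|^2}\,\bG^T\cdot\bG$.
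\end{itemize}

\section{Main results}\label{s:main}

\begin{theorem}\label{th1}
Assume (H1) and (H2), with a growth function such that
\begin{equation}\label{osgood}
\int_1^\infty\frac{\mathrm dz}{z\,\phi(z)}=\infty .
\end{equation}
Let $2<q<\infty$, $1<r<\infty$, $\bu_0\in D^r_q$ and $\bG_0\in L^\infty(\R^+;W^{1,q}(\Omega))$, with $\det\bG_0\ge\mu>0$. For every $T>0$, System~\eqref{sys} has a unique strong solution on $[0,T]$, and
\[
\|\bu\|_{\E(0,T)}+\|\btau\|_{L^\infty(0,T;W^{1,q})}+\|\bG\|_{L^\infty(\R^+\times(0,T);W^{1,q})}\le C .
\]
The constant depends only on $T$, $\Omega$, $q$, $r$, $\mu$, $\cS_\infty$, $\phi$ and the norms of the data.
\end{theorem}

\begin{theorem}\label{th2}
Let $\Omega=\T^2$ and $m(s)=\e^{-s}$, and let $\phi$ be any growth function for which~\eqref{osgood} fails. There exist
\begin{itemize}
\item[--] a frame-indifferent strain measure $\cS$ of class $\mathcal C^1$, with symmetric values, such that
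\[
|\cS(\bG)|\le C\phi(\langle\bG\rangle),\qquad|\cS'(\bG)[\bG\cdot\bK]|\le C\phi(\langle\bG\rangle)|\bK| ;
\]
\item[--] a smooth velocity $\bu_0$, and a history $\bG_0$ with $\det\bG_0=1$ and $\bG_0|_{s=0}=\bdelta$, which belongs to $L^\infty(\R^+;W^{1,q})\cap W^{1,\infty}(\R^+;L^q)$ for every $q<\infty$;
\end{itemize}
such that the strong solution has a finite lifespan $T_\star$, with $\int_0^{T_\star}\|\nabla\bu\|_\infty\dd t=\infty$.
\end{theorem}

\begin{theorem}\label{th3}
Let $\Omega=\T^2$ and $m(s)=\e^{-s}$. The same blow-up occurs for some \emph{bounded} frame-indifferent strain measure of class $\mathcal C^1$ with symmetric values, a smooth $\bu_0$, and a bounded Lipschitz history with $\det\bG_0\ge1$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[]
\item[$\checkmark$] Theorem~\ref{th1} contains the theorem of~\cite{C14}. That result assumes~\eqref{chupin}, $\Omega=\T^2$, integer exponents with $\frac1q+\frac1r<\frac12$, and a history that is Lipschitz in $s$. In this range $D^r_q\subset W^{1,\infty}$, so the bound on $\|\nabla\bu\|_\infty$ is also recovered.
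\item[$\checkmark$] The data of Theorems~\ref{th2} and~\ref{th3} satisfy all the assumptions made on the data in~\cite{C14}. There is no external force.
\item[$\checkmark$] Condition~\eqref{osgood} is optimal for the class (H2), but we do not claim this for smaller classes. The law in Theorem~\ref{th2} is anisotropic, and the bound on its tangent modulus does not extend to $|\bG||\cS'(\bG)|$. As in~\cite{C14}, the history is not required to derive from a past motion. We also do not determine the optimal growth of the tangent modulus when $\cS$ is bounded, and our results do not apply to the Oldroyd-B model.
\end{itemize}
\end{remark}

\paragraph{Sketch of the proofs}
Let $a(t)$ be the time integral of $\|\nabla\bu\|_\infty$. Up to lower order terms, $\nabla\bu$ is given by a steady Stokes problem, so that $a'\lesssim\phi(a)\ln\|\nabla\btau\|_q$. The logarithm grows at a rate of at most $a'+a\phi(a)$. Doubling $a$ then takes, on average, a time of at least $c/\phi(a)$, and~\eqref{osgood} says that these times are not summable.

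For the converse, we prescribe a flow that saturates the first inequality and compute the stress that each particle must carry. We store this information in small oscillations of the history. Once a particle has been stretched by a factor $\e^{j}$, a law with a moderate tangent modulus can detect a past shear of size $\e^{-2j}$. The required stress then varies on the scale $\e^{-2j-o(j)}$ in the initial position. The history can therefore be taken almost Lipschitz.

\medskip
In Sections~\ref{s:vel}--\ref{s:concl} we consider a strong solution on $[0,T_1]$ with $T_1\le T$. The constants $C$ depend on the quantities listed in Theorem~\ref{th1}, but not on $T_1$. Since adding a constant tensor to $\cS$ does not change the motion, we assume there that $\cS(\bdelta)=0$.

\section{A priori estimates for the velocity gradient}\label{s:vel}

By~\eqref{char} there is an integer $j_0\ge1$, depending only on $\sup|\bG_0|$, such that
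\begin{equation}\label{defa}
\langle\bF(\sigma,t,\by)\rangle\le2^{j_0}+\int_0^t|\nabla\bu(t',\bX(t',\by))|\dd t'\le a(t):=2^{j_0}+\int_0^t\|\nabla\bu\|_\infty\dd t' .
\end{equation}

\begin{lemma}\label{l:energy}
We have $\|\nabla\bu\|_{L^2(0,T_1;L^2)}+\|\bu\|_{L^\infty(0,T_1;L^q)}\le C$.
\end{lemma}

\proof
Let $J=\|\nabla\bu\|_{L^2(0,T_1;L^2)}$. The first inequality in~\eqref{defa} and $\phi(z)\le\sqrt z$ give $\|\btau(t)\|_4^2\le C(1+J)$. The energy inequality yields $\sup\|\bu\|_2^2+J^2\le C(1+J)$. Hence $J$, $\|\btau\|_{L^\infty(L^4)}$ and, by Ladyzhenskaya's inequality, $\|\bu\|_{L^4(L^4)}$ are bounded.

Set $g=\|\bu\|_q$, and let $*$ denote convolution on $(0,t)$. Duhamel's formula and (S3) give
\[
g\le C+C\,t^{-3/4}*(\|\bu\|_4\,g),\qquad g\le C+C\,t^{-\frac12-\frac1q}*g^2 .
\]
Let $2\le k<\infty$. By the Hardy--Littlewood--Sobolev and H\"older inequalities,
\[
\|t^{-3/4}*(g_1g_2)\|_{L^k}\le C_k\|g_1\|_{L^4}\|g_2\|_{L^k}.
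\]
We split $(0,T_1)$ into a bounded number of intervals on which $\|\bu\|_{L^4(L^4)}$ is small. Applying the first inequality for $g$ on these intervals in turn, we obtain $\|g\|_{L^k(0,T_1)}\le C$. For $k$ large, the second inequality then bounds $g$, because $\frac12+\frac1q<1$.
\cqfd

We now introduce the steady response to the stress, $\bv(t)=A^{-1}\mathfrak P\div\btau(t)$.

\begin{lemma}\label{l:log}
If $\|\btau(t)\|_\infty\le\Phi$ with $\Phi\ge1$, then $\|\nabla\bv(t)\|_\infty\le C\Phi\ln(\e+\|\nabla\btau(t)\|_q)$.
\end{lemma}

\proof
Fix $\bx_0\in\Omega$ and set $R=R_\Omega(\e+\|\nabla\btau\|_q)^{-q/(q-2)}$. Let $\chi$ be a cut-off equal to $1$ on $B(\bx_0,R)$, supported in $B(\bx_0,2R)$, with $|\nabla\chi|\le C/R$. Then $\|\chi\btau\|_q\le C\Phi R^{2/q}$ and $\|\chi\btau\|_{1,q}\le C\Phi R^{2/q-1}$. By (S1) and~\eqref{GN}, the contribution of $\chi\btau$ to $|\nabla\bv(\bx_0)|$ is at most $C\Phi$.

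We cut $(1-\chi)\btau$ along the annuli $2^kR\le|\bx-\bx_0|<2^{k+1}R$, $k\ge0$. The $k$-th piece has $L^2$ norm at most $C\Phi2^kR$ and vanishes in $B(\bx_0,2^kR)$. By (S1) and (S2) it also contributes at most $C\Phi$. There are at most $C\ln(\e+\|\nabla\btau\|_q)$ pieces.
\cqfd

\begin{lemma}\label{l:time}
If $a(t_1)\le z$, then $\bv\in W^{1,1}(0,t_1;L^q)$ and $\|\partial_t\bv\|_{L^1(0,t_1;L^q)}\le Cz^3$.
\end{lemma}

\proof
Let $\widehat\btau(t,\by)=\btau(t,\bX(t,\by))$, and set $\bF(\sigma,t)=\bdelta$ for $\sigma>t$. For $h>0$,
\begin{align*}
\widehat\btau(t+h)-\widehat\btau(t)={}&\int_{-\infty}^{t+h}m(t+h-\sigma)\big[\cS(\bF(\sigma,t+h))-\cS(\bF(\sigma,t))\big]\dd\sigma\\
&-\int_{-\infty}^t\big[m(t-\sigma)-m(t+h-\sigma)\big]\cS(\bF(\sigma,t))\dd\sigma .
\end{align*}
By~\eqref{char} and (H2), $|\partial_t\cS(\bF)|\le Cz^2a'$. The first integral is therefore at most $Cz^2\int_t^{t+h}a'$. In the second one the bracket is nonnegative, and its integral over $\sigma<t'$ equals $\int_t^{t+h}m(\cdot-t')$ for every $t'\le t$. Moreover $|\cS(\bF(\sigma,t))|$ is bounded by $Cz$ if $\sigma<0$, and by $Cz^2\int_\sigma^ta'$ if $\sigma\ge0$. Fubini's theorem gives
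\[
\|\widehat\btau(t+h)-\widehat\btau(t)\|_\infty\le Cz^2\int_t^{t+h}(a'+m+m*a'),
\]
and the last integrand has integral at most $2z+1$ on $(0,t_1)$.

For $\bbf\in L^{q'}$, let $\bK=\nabla A^{-1}\mathfrak P\bbf$, so that $\|\bK\|_{1,q'}\le C\|\bbf\|_{q'}$. We have
\[
\int\bv(t)\cdot\bbf=-\int\widehat\btau(t,\by):\bK(\bX(t,\by))\dd\by .
\]
Also $\|\partial_t(\bK\circ\bX)\|_1\le\|\bu\|_q\|\nabla\bK\|_{q'}$. With Lemma~\ref{l:energy} we obtain
\[
\|\bv(t+h)-\bv(t)\|_q\le C\|\widehat\btau(t+h)-\widehat\btau(t)\|_\infty+Czh ,
\]
which proves the lemma.
\cqfd

\begin{proposition}\label{p:vel}
There is $\lambda=\lambda(q)<1$ such that, if $t_0<t_1$ and $a(t_1)\le z$,
\[
a(t_1)-a(t_0)\le Cz^\lambda+C\phi(z)\int_{t_0}^{t_1}\ln(\e+\|\nabla\btau\|_q)\dd t .
\]
\end{proposition}

\proof
Let $k=\frac{6q}{q-2}$, $h=z^{-k}$ and $t^-=\max(t-h,0)$. In Duhamel's formula we write $\mathfrak P\div\btau=A\bv$ on $(t^-,t)$ and integrate by parts in time:
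\begin{align*}
\bu(t)-\bv(t)={}&\e^{-tA}\bu_0-\int_0^t\e^{-(t-\sigma)A}\mathfrak P(\bu\cdot\nabla\bu)\dd\sigma-\int_{t^-}^t\e^{-(t-\sigma)A}\partial_\sigma\bv\dd\sigma\\
&+\int_0^{t^-}\e^{-(t-\sigma)A}\mathfrak P\div\btau(\sigma)\dd\sigma-\int_{t-t^-}^\infty\e^{-\sigma A}\mathfrak P\div\btau(t^-)\dd\sigma .
\end{align*}
Using (S3), we bound the gradients of these five terms in $L^1(0,t_1;L^\infty)$.

The first term gives at most $C\|\bu_0\|_q$. For the second, choose $q_1\in(2,q)$ and set $\frac1{q_2}=\frac1{q_1}-\frac1q$. By Lemma~\ref{l:energy} and interpolation between $L^2$ and $L^\infty$, this term gives at most
\[
C\|\bu\cdot\nabla\bu\|_{L^1(L^{q_1})}\le C\|\nabla\bu\|_{L^1(L^{q_2})}\le Cz^{1-2/q_2}.
\]
By Lemma~\ref{l:time}, the third term gives at most $Ch^{\frac12-\frac1q}z^3=C$. For the last two we use $\|\btau\|_{4k}\le C\phi(z)$. Their gradients at time $t$ are bounded by $C\phi(z)\min(t,h)^{-1/(4k)}$, whose time integral is at most $Cz^{3/4}$. Finally, $\nabla\bv$ is bounded by Lemma~\ref{l:log}.
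\cqfd

\section{Control of the stress gradient}\label{s:stress}

In place of the quotient $\nabla\bG/|\bG|$ of~\cite{C14}, we use
\[
\bTheta_k=\bG^{-1}\cdot\partial_k\bG,\qquad Q(t)=\operatorname*{ess\,sup}_{s>0}\|\bTheta(s,t)\|_q .
\]
This makes sense because $\det\bG\ge\min(\mu,1)$, and $Q(0)\le C$.

\begin{lemma}\label{l:transport}
For $t'\le t$ we have $\|\nabla\btau(t)\|_q\le Ca(t)\phi(a(t))Q(t)$ and
\[
Q(t)\le\e^{3(a(t)-a(t'))}\Big(Q(t')+\int_{t'}^t\|\nabla^2\bu\|_q\Big).
\]
\end{lemma}

\proof
The first bound follows from (H2) and $\partial_k\cS(\bG)=\cS'(\bG)[\bG\cdot\bTheta_k]$. Let $\mathcal D=\partial_s+\partial_t+\bu\cdot\nabla$. Since $\mathcal D\bG^{-1}=-\nabla\bu\cdot\bG^{-1}$, we have
\[
\mathcal D\bTheta_k=\bTheta_k\cdot\nabla\bu-\nabla\bu\cdot\bTheta_k-\sum_l\partial_ku_l\,\bTheta_l+\partial_k\nabla\bu .
\]
Thus $\mathcal D|\bTheta|\le3|\nabla\bu||\bTheta|+|\nabla^2\bu|$. We integrate along the characteristics, starting from the time $t'$ or from $s=0$, where $\bTheta=0$, and take the $L^q$ norm.
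\cqfd

For $j\ge j_0$, let $t_j$ be the first time at which $a=2^j$, with $t_j=T_1$ if there is none. We set
\[
\theta_j=t_{j+1}-t_j,\qquad\overline\theta_j=\sum_{k=j_0}^j2^{k-j}\theta_k,\qquad\text{so that}\quad\sum_j\overline\theta_j\le2T .
\]

\begin{proposition}\label{p:stress}
For $t\le t_{j+1}$,
\[
\ln\big(\e+\|\bu\|_{\E(0,t)}+Q(t)+\|\nabla\btau(t)\|_q\big)\le C\,2^j\big(1+\phi(2^j)\overline\theta_j\big).
\]
\end{proposition}

\proof
Let $\psi_k=2^k\phi(2^k)$. Consider $I=(t',t'')\subset(t_k,t_{k+1})$ with $a(t'')-a(t')\le1$ and $|I|\le c/\psi_k$, where $c\le1$. In (S4), the convective term is absorbed thanks to~\eqref{GN} and Lemma~\ref{l:energy}. With Lemma~\ref{l:transport} we get
\begin{align*}
\|\bu\|_{\E(I)}&\le C\big(1+\|\bu(t')\|_{D^r_q}+\psi_k|I|^{1/r}\sup_IQ\big),\\
\sup_IQ&\le C\big(Q(t')+|I|^{1-1/r}\|\bu\|_{\E(I)}\big).
\end{align*}
Fix $c$ so small that the second inequality can be inserted into the first and absorbed. The function $Y_k=1+\|\bu\|_{D^r_q}+\psi_k^{1-1/r}Q$ then satisfies
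\[
\|\bu\|_{\E(I)}+\sup_IY_k\le CY_k(t').
\]
The interval $(t_k,t_{k+1})$ can be cut into at most $C(2^k+\psi_k\theta_k)$ such pieces, and $Y_{k+1}\le4Y_k$. The result follows by iteration, since $\sum_{k\le j}\psi_k\theta_k\le2^j\phi(2^j)\overline\theta_j$.
\cqfd

\section{Proof of Theorem~\ref{th1}}\label{s:concl}

The next lemma is a variant of the local result of~\cite{C11}. We give a proof because we assume no regularity of $\bG_0$ in $s$.

\begin{lemma}\label{l:local}
Assume (H1), and only that $\cS$ is of class $\mathcal C^1$. For data as in Theorem~\ref{th1}, a strong solution exists on a time interval whose length is bounded below in terms of $\mu$ and the norms of the data. Strong solutions are unique.
\end{lemma}

\proof
Let $T_1\le1$, and let $\mathcal K$ be the set of the $\bw\in\E(0,T_1)$ with $\bw(0)=\bu_0$ and norm at most $R$. To $\bw\in\mathcal K$ we associate $\bG$ and $\btau$ through~\eqref{char} and~\eqref{law}, and then the solution $\bu$ of
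\[
\partial_t\bu+A\bu=\mathfrak P\div(\btau-\bw\otimes\bw),\qquad\bu(0)=\bu_0 .
\]
The bound on $Q$ in Lemma~\ref{l:transport} uses only the transport equation. Hence $\bG$ and $\btau$ are bounded in $W^{1,q}$ by a constant $C_R$. By~\eqref{GN}, the right-hand side has norm at most $C_RT_1^{(\frac12-\frac1q)/r}$ in $L^r(L^q)$. So (S4) gives $\bu\in\mathcal K$ if $R$ is large and $T_1$ is small.

Take two elements of $\mathcal K$, and denote differences by a tilde. The tensor $\widetilde\bG$ solves a transport equation with zero data and source $\bG_2\cdot\nabla\widetilde\bw-\widetilde\bw\cdot\nabla\bG_2$. Since $H^1\subset L^{2q/(q-2)}$, we get $\|\widetilde\btau(t)\|_2\le C_R\int_0^t\|\widetilde\bw\|_{1,2}$. Moreover
\[
\|\bw_1\otimes\bw_1-\bw_2\otimes\bw_2\|_2\le C_R\|\widetilde\bw\|_2^{1-2/q}\|\widetilde\bw\|_{1,2}^{2/q}.
\]
By the energy inequality, the map $\bw\mapsto\bu$ has Lipschitz constant at most $C_RT_1^{\frac12-\frac1q}$ in $L^\infty(L^2)\cap L^2(H^1)$. The set $\mathcal K$ is closed in this space, so the map has a unique fixed point for small $T_1$. Two strong solutions with the same data lie in a common set $\mathcal K$, which gives uniqueness.
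\cqfd

We can now conclude. Suppose that $a(T_1)\ge2^{j+1}$. Propositions~\ref{p:vel} and~\ref{p:stress}, used on $(t_j,t_{j+1})$, give
\[
2^j\le C2^{\lambda j}+C\,2^j\phi(2^j)\theta_j\big(1+\phi(2^j)\overline\theta_j\big).
\]
Since $\theta_j\le\overline\theta_j$, there are $j_1$ and $c>0$, independent of $T_1$, such that $\overline\theta_j\ge c/\phi(2^j)$ when $j\ge j_1$. Therefore
\[
\sum_{j\ge j_1,\ 2^{j+1}\le a(T_1)}\frac1{\phi(2^j)}\le\frac{2T}c .
\]
By~\eqref{osgood} the full series diverges, so $a(T_1)\le C$. Proposition~\ref{p:stress} and~\eqref{defa} then give the bounds of Theorem~\ref{th1} on $[0,T_1]$. They do not depend on $T_1$, so Lemma~\ref{l:local} extends the solution to $[0,T]$ in finitely many steps.
\cqfd

\section{A flow with a finite-time singularity}\label{s:flow}

From now on $\Omega=\T^2$, and $\phi$ is a growth function for which~\eqref{osgood} fails. The construction uses a large parameter $M$, and we set $\varepsilon=M^{-1/2}$. The constants implied by $O(\cdot)$ and $\simeq$ do not depend on $M$. The constants $C$ may depend on it.

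\subsection{The velocity}

Let $\omega$ be the convolution of $\phi\mathbf 1_{[2,\infty)}$ with a smooth probability density supported in $[0,1]$. Then $\omega=0$ on $(-\infty,2]$, $\omega\simeq\phi$ on $[3,\infty)$, and every derivative of $\omega$ is $O(\phi)$. Let $\zeta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[\frac34,\infty)$. For $0\le t\le1$ and $\bx\in[-\pi,\pi]^2$, we define
\[
\rho=\ln\frac{\e^{-3M}}{|\bx|},\qquad f(t,\bx)=\int_0^\rho\omega(z)\,\zeta\Big(\frac z{L(t)}\Big)\dd z,\qquad\Lambda(t,\bx)=M\e^{-2t}+f(t,\bx),
\]
where $L$ solves the ordinary differential equation
\begin{equation}\label{front}
L'=\Lambda(t,0),\qquad L(0)=1 .
\end{equation}
With $d=\max(1,\min(\rho,L))$ we have
\begin{equation}\label{size}
\Lambda\simeq M+d\,\phi(d),\qquad\partial_\rho^kf=O(\phi(d))\quad(k\ge1),\qquad\phi(d)\le\sqrt d=O(\varepsilon\Lambda).
\end{equation}
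In particular $L'\simeq M+L\phi(L)$. Since~\eqref{osgood} fails, $\int_1^\infty\mathrm dz/(M+z\phi(z))\to0$ as $M\to\infty$. So for $M$ large, $L$ tends to infinity at a time $T_\star\le\frac12$.

We set $L=\infty$ on $[T_\star,1]$. Then $f$ is smooth outside the segment $\Sigma=[T_\star,1]\times\{0\}$. It vanishes for $|\bx|\ge\e^{-3M}$ and for $t$ close to $0$. The velocity is $\bu=\bU+\bw$, where
\[
\bU=M\e^{-2t}(\sin x_1\cos x_2,\,-\cos x_1\sin x_2),\qquad\bw=(\partial_2\Psi,-\partial_1\Psi),\qquad\Psi=x_1x_2f .
\]
The Taylor--Green vortex $\bU$ solves the Navier--Stokes equations without force. For $|\bx|\le\e^{-M}$,
\begin{equation}\label{hyp}
\nabla\bu=\begin{pmatrix}\Lambda&0\\0&-\Lambda\end{pmatrix}+O(\phi(d)),\qquad\frac{u_1}{x_1}=\Lambda+O(\phi(d)),\qquad\frac{u_2}{x_2}=-\Lambda+O(\phi(d)).
\end{equation}
The field $\bu$ is smooth on $[0,T_\star)\times\T^2$, and by~\eqref{front}
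\begin{equation}\label{blow}
\int_0^{T_\star}|\nabla\bu(t,0)|\dd t=\infty .
\end{equation}

\subsection{The required stress}

We say that a function $g$, defined for $|\bx|\le\e^{-M}$ outside $\Sigma$, is \emph{of type $(W_0,W_1)$} if
\[
|Zg|\le C_ZW_0\qquad\text{and}\qquad|\nabla Zg|\le C_Z\,\e^{d}\,W_1
\]
for every finite, possibly empty, product $Z$ of the fields $\Lambda^{-1}\partial_t$, $x_1\partial_1$ and $x_2\partial_2$. Let
\[
W=\frac{|x_1x_2|}{|\bx|^2}+|\bx|+\e^{-L/2},
\]
where the first term is taken to be $0$ at the origin.

\begin{lemma}\label{l:tau}
The functions $\Lambda$, $\nabla\bu$ and $u_k/x_k$ are of type $(\Lambda,\Lambda)$. There is a symmetric trace-free tensor $\btau$ such that $(\bu,\btau)$ satisfies the first line of~\eqref{sys} on $[0,T_\star)$. It is smooth outside $\Sigma$, vanishes for $|\bx|\ge\e^{-3M}$ and for $t$ close to $0$, and is of type $(\phi(d)W,\phi(d))$.
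\end{lemma}

\proof
The function $\partial_tf$ vanishes unless $\rho\ge L/2$, and there $\Lambda\simeq\Lambda(t,0)$. The operator $L\partial_L$ replaces $\zeta(z)$ by $-z\zeta'(z)$, so its powers preserve the upper bounds in~\eqref{size}. By induction, \eqref{front} gives $|(\ln L)^{(l)}|\le C\Lambda(t,0)^l$ for $l\ge1$. Hence
\begin{equation}\label{symb}
|\partial_t^lf|\le C\Lambda^{l+1},\qquad|\partial_t^l\partial_\rho^kf|\le C\Lambda^l\phi(d)\quad(k\ge1).
\end{equation}
The quantities $\nabla\bw$ and $w_k/x_k$ are linear combinations of $f$ and of terms $P(\bx/|\bx|)\partial_\rho^lf$, with $l\ge1$ and $P$ a polynomial. The fields $x_k\partial_k$ preserve this form, and $|\bx|^{-1}\le C\e^d$ on the support of $\partial_\rho f$. This proves the first claim.

We take for $\btau$ the trace-free part of $\btau^1+\btau^2+\btau^3$, where the three tensors account for $-\Delta\bw$, the convective term and $\partial_t\bw$. The trace goes into the pressure.

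\emph{Viscous term.} Let primes on $f$ denote derivatives with respect to $|\bx|^2$. Set
\[
\Xi=(x_2^2-x_1^2)(f+2x_1^2x_2^2f''),\qquad
\btau^1=-\nabla\bw-(\nabla\bw)^T+\begin{pmatrix}\partial_2^2\Xi&-\partial_1\partial_2\Xi\\-\partial_1\partial_2\Xi&\partial_1^2\Xi\end{pmatrix}.
\]
The last matrix is divergence-free, so $\div\btau^1=-\Delta\bw$. We have
\begin{align*}
\partial_1\partial_2\Psi&=f+2|\bx|^2f'+4x_1^2x_2^2f'',\\
(\partial_2^2-\partial_1^2)\big[(x_2^2-x_1^2)f\big]&=4f+8|\bx|^2f'+4(x_2^2-x_1^2)^2f''.
\end{align*}
It follows that
\[
\tau^1_{11}-\tau^1_{22}=4(x_1^4-6x_1^2x_2^2+x_2^4)f''+(\partial_2^2-\partial_1^2)\big[2x_1^2x_2^2(x_2^2-x_1^2)f''\big],
\]
which vanishes on both axes. The component $\tau^1_{12}=(\partial_1^2-\partial_2^2)\Psi-\partial_1\partial_2\Xi$ is odd in each variable and involves only derivatives of $f$. The trace-free part of $\btau^1$ thus has the form
\[
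\frac{x_1x_2}{|\bx|^2}\sum_{k=1}^4\boldsymbol P_k\Big(\frac{\bx}{|\bx|}\Big)\partial_\rho^kf
\]
with polynomials $\boldsymbol P_k$. By~\eqref{symb} it has the stated type.

\emph{Convective term.} Let $\btau^2=\bu\otimes\bu-\bU\otimes\bU$. Its components are products of $x_kx_l$ with functions of type $(\Lambda^2,\Lambda^2)$. Since $|\bx|\Lambda^2\le C$, it is of type $(|\bx|,1)$.

\emph{Time derivative.} Let $g$ be the radial function that vanishes for large $|\bx|$ and satisfies $\nabla g=\bx\,\partial_tf$. The tensor $\btau^3=\operatorname{diag}(\partial_2(x_2g),-\partial_1(x_1g))$ satisfies $\div\btau^3=\partial_t\bw$. It is supported in $\{\rho\ge L/2\}$, where $|\bx|^2\le\e^{-L}$, $\Lambda\le CL^2$ and $|\partial_t^lg|\le C\e^{-L}\Lambda^{l+2}$. So it is of type $(\e^{-L/2},1)$.
\cqfd

\subsection{The deformation of the particles}

Let $\bg_1\ne0$ and $\bg_2$ be the rows of a tensor $\bG$. We define its coordinates $(\ell,\alpha,n)$ by
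\[
\bg_1=\e^{\ell}\be,\qquad\bg_2=n\bg_1+(\det\bG)\,\e^{-\ell}\be^\perp,
\]
where $\be=(\cos\alpha,\sin\alpha)$ and $\be^\perp=(-\sin\alpha,\cos\alpha)$. We also set
\[
\bE_1(\alpha)=\be\otimes\be-\be^\perp\otimes\be^\perp,\qquad\bE_2(\alpha)=\be\otimes\be^\perp+\be^\perp\otimes\be .
\]
Along a curve with $\bG'=\bG\cdot\bK$, differentiation gives
\begin{equation}\label{iwa}
\ell'=\bK:\be\otimes\be,\qquad\alpha'=\bK:\be\otimes\be^\perp,\qquad n'=(\det\bG)\,\e^{-2\ell}\,\bK:\bE_2 .
\end{equation}

Let $\mathcal B=\{|\by|<\e^{-2M}\}$. Since $|\bU|\le M\e^{-2t}|\bx|$, the particles starting in $\mathcal B$ stay in $\{|\bx|\le\e^{-M}\}$. Those with $|\by|\ge\e^{-5M/2}$ never meet the supports of $\bw$ and $\btau$. We follow a trajectory up to $t=1$, or until it reaches $\Sigma$.

\begin{lemma}\label{l:traj}
Let $M$ be large. There is an integer $n_0$ such that $|n|\le n_0$ for all the tensors $\bF(\sigma,t,\by)$ with $0\le\sigma\le t$. For $\by\in\mathcal B$, the coordinates of $\bF(0,t,\by)$ satisfy
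\begin{gather}
\alpha=O(\varepsilon),\qquad\ell'=(1+O(\varepsilon))\Lambda,\qquad n'=O(\varepsilon)\,\e^{-2\ell}\ell',\label{t1}\\
|y_1|\le\e^{-\ell/2},\qquad\sum_{j\ge0}W_j(\by)\le C,\label{t2}\\
d\le\ell+C\sqrt{1+\ell},\label{t3}
\end{gather}
where $W_j(\by)$ is the supremum of $W$ on the part of the trajectory where $|\ell-j|\le1$ (and $0$ if this part is empty). Moreover, for every $\delta>0$,
\begin{equation}\label{t4}
\e^d|\nabla_{\by}\bX|+|\nabla_{\by}\alpha|+|\nabla_{\by}\ell|+\e^{2\ell}|\nabla_{\by}n|\le C_\delta\,\e^{(2+\delta)\ell}.
\end{equation}
\end{lemma}

\proof
Let $\by\in\mathcal B$ and $\sigma\ge0$. The coordinates of $\bF(\sigma,t,\by)$ vanish at $t=\sigma$. By~\eqref{hyp} and~\eqref{iwa},
\begin{gather*}
\alpha'=-\Lambda\sin2\alpha+O(\phi(d)),\qquad\ell'=\Lambda\cos2\alpha+O(\phi(d)),\\
n'=\e^{-2\ell}\big(-2\Lambda\sin2\alpha+O(\phi(d))\big).
\end{gather*}
Since $\phi(d)=O(\varepsilon\Lambda)$, an interval $|\alpha|\le O(\varepsilon)$ is invariant. This gives~\eqref{t1}, and $n=O(\varepsilon)$ by integration. For $\by\notin\mathcal B$ the velocity gradient is bounded along the trajectory, and so are $\bF$, $\bF^{-1}$ and $n$. From now on $\sigma=0$ and $\by\in\mathcal B$.

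By~\eqref{hyp} and~\eqref{t1}, $|X_1|\e^{-\ell/2}$ is nondecreasing and $|X_2|\e^{\ell/2}$ is nonincreasing. In particular $|y_1|\le\e^{-\ell/2}$. We also have $L'\ge\Lambda\ge\ell'/2$. Now
\[
W\le\min\Big(\frac{|X_1|}{|X_2|},\frac{|X_2|}{|X_1|}\Big)+|X_1|+|X_2|+\e^{-L/2},
\]
with the first term omitted on the axes, and $|\bX|\le1$. The contribution of each term to $\sum_jW_j$ is therefore dominated by geometric series, uniformly in $\by$. This proves~\eqref{t2}.

Along the trajectory $d'\le\Lambda+O(\phi(d))$. This follows from~\eqref{hyp} when $\rho<L$, and from~\eqref{front} when $\rho\ge L$, because then $\Lambda=\Lambda(t,0)$. Hence $d\le1+2\ell$, and $\int_0^t\phi(d)\le C\sqrt{1+\ell(t)}$. The inequality $|\alpha|'\le-\Lambda|\alpha|+O(\phi(d))$ gives the same bound for $\int_0^t\Lambda|\alpha|$. The equation for $\ell$ then gives $\int_0^t\Lambda\le\ell+C\sqrt{1+\ell}$, and~\eqref{t3} follows.

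Since $|\nabla_{\by}\bX|=|\bF|\le C\e^\ell$, the first term in~\eqref{t4} is bounded by~\eqref{t3}. By Lemma~\ref{l:tau} we deduce $|\nabla_{\by}(\nabla\bu\circ\bX)|\le C_\delta\Lambda\e^{(2+\delta)\ell}$. We now differentiate~\eqref{iwa} with respect to $\by$. The derivative of $\nabla\bu:\be\otimes\be^\perp$ with respect to $\alpha$ is negative, so
\begin{gather*}
|\nabla_{\by}\alpha|'\le C_\delta\Lambda\e^{(2+\delta)\ell},\qquad
|\nabla_{\by}\ell|'\le C_\delta\Lambda\big(\e^{(2+\delta)\ell}+|\nabla_{\by}\alpha|\big),\\
|\nabla_{\by}n|'\le C_\delta\Lambda\e^{-2\ell}\big(\e^{(2+\delta)\ell}+|\nabla_{\by}\alpha|+|\nabla_{\by}\ell|\big).
\end{gather*}
We integrate these inequalities in turn, using $\Lambda\le2\ell'$.
\cqfd

\section{Construction of the laws: proof of Theorems~\ref{th2} and~\ref{th3}}\label{s:law}

\subsection{The stress as a function of the stretch}

Choose $\kappa\in\mathcal C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\kappa(\cdot-j)^2=1$. We use indices $i=(j,k)$ with $j\ge0$ and $k\in\{1,2\}$, and the frequencies
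\[
\nu_i=k\,2^{\lfloor2j/\ln2\rfloor}\in[\tfrac12\e^{2j},2\e^{2j}].
\]
Since $2/\ln2>2$, these are pairwise distinct powers of $2$.

Let $\by\in\mathcal B$, let $(\ell,\alpha,n)$ be the coordinates of $\bF(0,t,\by)$, and set $\xi_i=\ell+\nu_in$. On the time interval where $|\ell-j|\le1$, \eqref{t1} gives $\xi_i'=(1+O(\varepsilon))\ell'$. We now fix $M$, large enough that $\frac12\ell'\le\xi_i'\le\frac32\ell'$ there. Then $\xi_i$ is increasing and covers an interval of length at most $3$. We can thus define $b_i$ by
\begin{equation}\label{defb}
b_i(\xi_i(t,\by),\by)=\frac{\e^t\zeta(t)}{2\phi(j)}\,\kappa(\ell-j)\ \btau(t,\bX(t,\by)):\bE_k(\alpha)\qquad\text{when }|\ell-j|\le1 .
\end{equation}
We set $b_i(\xi,\by)=0$ for all other values of $\xi$, and for $\by\notin\mathcal B$.

\begin{lemma}\label{l:signal}
The function $b_i$ is smooth and compactly supported. For every $\delta>0$, uniformly in $i$,
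\[
|\partial_\xi^lb_i(\xi,\by)|\le CW_j(\by)\quad(0\le l\le3),\qquad|\nabla_{\by}\partial_\xi^2b_i|\le C_\delta\,\e^{(2+\delta)j}.
\]
\end{lemma}

\proof
By~\eqref{t3}, trajectories stay at a positive distance from $\Sigma$ while $\ell\le j+1$. The right-hand side of~\eqref{defb} therefore has compact support in the open set $\{0<t<1,\ \by\in\mathcal B,\ |\ell-j|<1\}$. On this set, $(t,\by)\mapsto(\xi_i,\by)$ is a diffeomorphism. This proves the first claim.

We regard the right-hand side of~\eqref{defb} as a function $g_0$ of $(t,\bx,\alpha,\ell)$, and add $\partial_\alpha$ and $\partial_\ell$ to the fields in the definition of the types. At the points under consideration $\phi(d)\le C\phi(j)$, so $g_0$ is of type $(W,1)$ there, uniformly in $i$. The derivative with respect to $\xi$ acts as
\[
\frac1{\xi_i'}\Big(\Lambda\,(\Lambda^{-1}\partial_t)+\frac{u_1}{x_1}\,x_1\partial_1+\frac{u_2}{x_2}\,x_2\partial_2+\alpha'\partial_\alpha+\ell'\partial_\ell\Big),
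\]
where $\alpha'$, $\ell'$ and $\xi_i'$ are the functions of $(t,\bx,\alpha,\ell)$ given by~\eqref{iwa} with $\bK=\nabla\bu$. We have $\xi_i'\simeq\Lambda$ and $\nu_i\e^{-2\ell}\le2\e^2$. By Lemma~\ref{l:tau}, the five coefficients are of type $(1,1)$, uniformly in $i$. Hence $\partial_\xi^lb_i$ is the value along the trajectory of a function $g_l$ of type $(W,1)$, which gives the first bound.

Differentiating $\partial_\xi^2b_i(\xi_i,\by)=g_2(t,\bX,\alpha,\ell)$ with respect to $\by$ at fixed $t$, we find
\[
|\nabla_{\by}\partial_\xi^2b_i|\le C\big(\e^d|\nabla_{\by}\bX|+|\nabla_{\by}\alpha|+|\nabla_{\by}\ell|+|\nabla_{\by}\xi_i|\big).
\]
The second bound follows from~\eqref{t4}.
\cqfd

\subsection{The history}

Call a function $g$ \emph{antiperiodic} if $g(\xi+4)=-g(\xi)$. Let
\[
B_i(\xi,\by)=\sum_{l\in\mathbb Z}(-1)^lb_i(\xi+4l,\by).
\]
This function is antiperiodic in $\xi$, and the terms of the sum have disjoint supports. When $|\ell-j|\le1$ we have $B_i(\xi_i,\by)=b_i(\xi_i,\by)$. By Lemma~\ref{l:signal} and~\eqref{t2}, there is a constant $c>0$ such that
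\[
\varpi(\gamma,\by)=1+c\sum_i(\partial_\xi^3B_i)(-\nu_i\gamma,\by)\in[\tfrac12,\tfrac32].
\]
For each $\by$ the series converges uniformly in $\gamma$, and $\varpi$ is $8$-periodic with mean $1$. Its primitive is
\[
\Pi(\gamma,\by)=\gamma+c\sum_i\nu_i^{-1}\big[\partial_\xi^2B_i(0,\by)-\partial_\xi^2B_i(-\nu_i\gamma,\by)\big].
\]
Let $N\ge2n_0+16$ be a multiple of $8$, so that $\Pi(N,\by)=N$. The history is the simple shear
\begin{equation}\label{hist}
\bG_0(s,\by)=\begin{pmatrix}1&0\\\gamma_0(s,\by)&1\end{pmatrix},\qquad\text{where}\quad\Pi(\gamma_0(s,\by),\by)=N(1-\e^{-s}).
\end{equation}
We have $0\le\gamma_0\le N$, $\gamma_0|_{s=0}=0$, and $\gamma_0$ is $2N$-Lipschitz in $s$. The series defining $\Pi$ converges uniformly, so $\gamma_0$ is continuous. It does not depend on $\by$ for $|\by|\ge\e^{-5M/2}$.

By~\eqref{t2}, $B_i(\cdot,\by)$ vanishes unless $j\le1+2\ln(1/|y_1|)$. The sums are thus locally finite for $y_1\ne0$, and in $\mathcal B$ Lemma~\ref{l:signal} gives
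\[
|\nabla_{\by}\gamma_0|\le2\sup_\gamma|\nabla_{\by}\Pi|\le C_\delta\sum_{j\le1+2\ln(1/|y_1|)}\e^{\delta j}\le C_\delta|y_1|^{-2\delta}.
\]
As $\delta>0$ is arbitrary, $\bG_0$ has the properties stated in Theorem~\ref{th2}.

\subsection{The strain measure}

Let $H$ be the antiperiodic function equal to $\xi(\xi-4)/8$ on $[0,4]$. It is of class $\mathcal C^1$, and $H''$ is piecewise constant with a jump $(-1)^l/2$ at each point $4l$. Three integrations by parts show that, for every smooth antiperiodic $B$,
\begin{equation}\label{green}
\int_0^8H(\xi+z)\,B'''(-z)\dd z=\tfrac12\big(B(\xi)-B(\xi-4)\big)=B(\xi).
\end{equation}
Choose $\chi\in\mathcal C_c^\infty(n_0,n_0+16)$ with $\sum_{l\in\mathbb Z}\chi(\cdot+8l)=1$, and $\chi_0\in\mathcal C_c^\infty(\frac12,2)$ with $\chi_0(1)=1$. In terms of the coordinates $(\ell,\alpha,n)$ of $\bG$, we define
\begin{equation}\label{defS}
\cS(\bG)=\frac Nc\,\chi_0(\det\bG)\,\chi(n)\sum_{i=(j,k)}\phi(j)\,\kappa(\ell-j)\,H(\ell+\nu_in)\,\bE_k(\alpha).
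\end{equation}
This expression vanishes for $|\bg_1|\le\e^{-1}$, and we extend it by $0$ to $\bg_1=0$. At most four terms are nonzero at any point. The function $\cS$ is of class $\mathcal C^1$ and has symmetric values. It is frame-indifferent, because multiplying $\bG$ on the right by a rotation rotates $\be$ and leaves $\ell$, $n$ and $\det\bG$ unchanged.

On the support of the $i$-th term we have $\phi(j)\le C\phi(\langle\bG\rangle)$ and $\nu_i\e^{-2\ell}\le2\e^2$. By~\eqref{iwa}, the derivatives of $\ell$, $\alpha$, $n$, $\nu_in$ and $\det\bG$ in the direction $\bG\cdot\bK$ are bounded there by $C|\bK|$. So $\cS$ satisfies the two bounds of Theorem~\ref{th2}.

\subsection{Conclusion: proof of Theorem~\ref{th2}}

It remains to check that, for $t<T_\star$, the law~\eqref{law} returns the tensor $\btau$ of Lemma~\ref{l:tau}. Fix $\by$, and let $(\ell,\alpha,n)$ be the coordinates of $\bF(0,t,\by)$.

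The ages $s<t$ do not contribute, by the first statement of Lemma~\ref{l:traj} and the choice of $\chi$. For $s>t$, the tensor $\bG_0(s-t,\by)\cdot\bF(0,t,\by)$ has determinant $1$ and coordinates $(\ell,\alpha,n+\gamma)$, with $\gamma=\gamma_0(s-t,\by)$. By~\eqref{hist}, $\e^{-s}\dd s=\e^{-t}N^{-1}\varpi\dd\gamma$. Consequently
\[
\int_0^\infty\e^{-s}\,\cS\big(\bG(s,t,\bX(t,\by))\big)\dd s=\frac{\e^{-t}}c\sum_i\phi(j)\,\kappa(\ell-j)\,I_i\,\bE_k(\alpha),
\]
where
\[
I_i=\int_0^N\chi(n+\gamma)\,H(\xi_i+\nu_i\gamma)\,\varpi(\gamma,\by)\dd\gamma=\int_0^8H(\xi_i+\nu_i\gamma)\,\varpi(\gamma,\by)\dd\gamma .
\]
The last equality holds because $\chi(n+\cdot)$ is supported in $(0,N)$ and the other two factors are $8$-periodic.

The Fourier modes of $\gamma\mapsto H(\xi_i+\nu_i\gamma)$ are odd multiples of $\pi\nu_i/4$, and so are those of the $i$-th term of $\varpi$. Since the $\nu_i$ are distinct powers of $2$, these sets of modes are pairwise disjoint. Only the $i$-th term of $\varpi$ therefore contributes to $I_i$, and~\eqref{green} gives $I_i=cB_i(\xi_i,\by)$.

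If $\by\notin\mathcal B$, the result is $0$, which is the value of $\btau$ on this trajectory. If $\by\in\mathcal B$, we use~\eqref{defb}, together with $\ell\ge0$ and $\zeta(t)=1$. The result is
\[
\sum_{j\ge0}\kappa(\ell-j)^2\sum_{k=1}^2\tfrac12(\btau:\bE_k)\,\bE_k=\btau ,
\]
because $\btau$ is symmetric and trace-free.

Thus $\bu$ is a strong solution of~\eqref{sys} on every $[0,T]$ with $T<T_\star$, for the data $\bu_0=\bU|_{t=0}$ and~\eqref{hist}. It is the only one by Lemma~\ref{l:local}, and it blows up at $T_\star$ by~\eqref{blow}.
\cqfd

\subsection{A bounded law: proof of Theorem~\ref{th3}}

We repeat the construction with $\phi=1$ and two changes.

First, we replace~\eqref{front} by $L'=L\,\Lambda(t,0)$. Then $L'\simeq L(M+L)$, so $T_\star\le\frac12$ for $M$ large. Since $\int_0^t\Lambda(\cdot,0)=\ln L(t)$, we still have~\eqref{blow}. The bounds $|(\ln L)^{(l)}|\le C\Lambda(t,0)^l$ also remain true, hence so does Lemma~\ref{l:tau}. The first statement of Lemma~\ref{l:traj}, \eqref{t1} and~\eqref{t2} hold with the same proofs. We lose~\eqref{t3} and~\eqref{t4}, but $d'\le2d\,\ell'$ gives $d\le\e^{2\ell}$. Trajectories therefore still stay away from $\Sigma$ while $\ell$ is bounded.

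Second, we store the information in the determinant of the history. For $\det\bG>0$ we replace the coordinates $n$ and $\ell$ by $\ln\det\bG$ and $\ln(|\bg_1|/\sqrt{\det\bG})$. On the tensors $\bF(\sigma,t,\by)$ with $\sigma\ge0$, the new $n$ vanishes and $\ell$ is unchanged. Thus $\xi_i=\ell$, and the functions $b_i$ defined by~\eqref{defb} do not depend on the frequencies. As in Lemma~\ref{l:signal}, they are smooth and compactly supported, with $|\partial_\xi^lb_i|\le CW_j$ for $l\le3$. We now choose the $\nu_i$ to be distinct powers of $2$, so large that
\[
\sum_i\nu_i^{-1}\sup|\nabla_{\by}\partial_\xi^2b_i|<\infty .
\]
The function $\gamma_0$ defined in~\eqref{hist} is then Lipschitz, and we set $\bG_0=\e^{\gamma_0/2}\bdelta$. We define $\cS$ by~\eqref{defS} in the new coordinates, without the factor $\chi_0$, and by $0$ where $\det\bG\le0$. This function is bounded, frame-indifferent and of class $\mathcal C^1$. Multiplication on the left by $\bG_0$ again adds $\gamma_0$ to $n$ and preserves $\ell$ and $\alpha$. The computation of the previous subsection therefore applies unchanged.
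\cqfd

\end{document}
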